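# Existence and Convergence of the Exact sl(2) Spectrum of Planar AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exact spectral equations of planar $\mathcal N=4$ SYM, in their $\mathbf P\mu$ form, have a solution at small but finite coupling for every unprotected state of the $\mathfrak{sl}(2)$ sector, of any twist and spin. The solution is locally unique and holomorphic in $g^2$. Consequently the weak coupling expansion of each of these anomalous dimensions, with all wrapping corrections, exists to all orders and has a nonzero radius of convergence. The equations are overdetermined, and their consistency follows from two exact sum rules. One of them extends the zero momentum condition to finite coupling.

## Introduction

Gromov, Kazakov and Vieira proposed that a Y-system determines the planar spectrum of $\mathcal N=4$ SYM [1]. They selected a state by deforming an asymptotic solution, and left the existence and uniqueness of the deformation open. The Y-system was later derived from the thermodynamic Bethe ansatz [2], supplied with analyticity conditions [3], and reduced to a Riemann–Hilbert problem, the $\mathbf P\mu$-system or quantum spectral curve [4].

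This formulation has been very effective. Marboe and Volin expanded it to ten loops in the $\mathfrak{sl}(2)$ sector [5] and then treated general states [6]. It has been solved numerically [7] and, recently, expanded systematically at strong coupling [8]. In the fishnet limit, formal solutions are known to all orders [9].

These computations assume that the solution exists. In [5], the work closest to ours, the surplus equations serve as checks at each order, and the evidence for convergence is numerical. Convergence is also expected on general grounds for planar expansions [10]. The existence theorem of Hilfiker and Runkel [11] concerns finitely many Y-functions without zeros or cuts in a strip, and does not apply here. To our knowledge, neither existence at nonzero coupling nor convergence has been proved for any unprotected operator of $\mathcal N=4$ SYM, even for Konishi.

Here we prove both, together with local uniqueness, for the whole $\mathfrak{sl}(2)$ sector. The implicit function theorem does not apply directly: after the algebraic redundancies are removed, there are still two equations too many. We therefore add two parameters, solve the enlarged system, and show by two sum rules that the parameters vanish.

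The result concerns the spectral equations. We take their relation to the Y-system from [4], and their identification with the gauge theory remains the integrability conjecture. Our radius of convergence depends on the state and is not explicit. The expected value $|g|=1/4$ [5], and the states outside this sector, remain open.

## $\mathbf P\mu$-system for the sl(2) sector

We write $f^\pm=f(u\pm i/2)$, $f^{[a]}=f(u+ia/2)$ and $u/g=x+1/x$, with $|x|>1$ on the first sheet. Put
$$t=g^2,\qquad y=gx,\qquad z=g/x,\qquad\text{so that}\quad u=y+z,\quad yz=t .$$
The coupling may be complex, and we always take $|g|<1/20$. A tilde denotes continuation through the cut $[-2g,2g]$, which exchanges $y$ and $z$.

Let $\chi$ be the antisymmetric $4\times4$ matrix whose only independent nonzero entries are $\chi^{23}=\chi^{41}=1$. We set $\langle a,b\rangle=a^T\chi b$ and $a\wedge b=ab^T-ba^T$, and denote the standard basis by $e_a$. In terms of $p=y^{L/2}\mathbf P$ and the antisymmetric matrix $m=g^L\mu$, the equations of [4,5] are
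$$\tilde m=m^{[2]},\quad m-\tilde m=\tilde p\wedge p,\quad y^L\tilde p=m\chi p,\quad m_{14}=m_{23},\quad \operatorname{Pf}m=t^L. \tag{1}$$
The vector $p$ is holomorphic off $[-2g,2g]$ and $m$ is holomorphic off $[-2g,2g]+i\mathbb Z$. Both are holomorphic in $x$ near $|x|=1$. The matrix $m$ has *power growth*, meaning that it is bounded by a power of $|u|$ as $\operatorname{Re}u\to\pm\infty$ in each horizontal strip. We will often use Liouville's theorem in this form: an entire $i$-periodic function of power growth is constant.

We fix the constant linear symmetries of (1) as in [5]:
$$\begin{aligned}p_1&=z+\sum_{k\ge2}c_{1,k}z^k,& p_2&=1+\sum_{k\ge2}c_{2,k}z^k,\\ p_3&=D_3(u)+\sum_{k\ge1}c_{3,k}z^k,\qquad& p_4&=D_4(u)+\sum_{k\ge2}c_{4,k}z^k .\end{aligned}\tag{2}$$
Here $D_3=A_3u^{L-1}+\dots$ and $D_4=A_4u^L+\dots$ are polynomials vanishing at $0$, and we put $A_1=t$, $A_2=1$. We identify $p$ with its coefficients, which form a Banach space with the norm $\sum|c_{a,k}|4^{-k}$ on the infinite part.

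A state of twist $L$, spin $S$ and dimension $\Delta$ must have, as $u\to+\infty$,
$$\mu_{ab}\sim u^{\Delta+\lambda_a+\lambda_b}\ \ (a\ne b),\qquad \lambda=\operatorname{diag}(-\ell_+,-\ell_-,\ell_-,\ell_+),\quad \ell_\pm=\tfrac{L\pm1}2, \tag{3}$$
and
$$\begin{aligned}A_1A_4&=\frac{[(L-S+2)^2-\Delta^2][(L+S)^2-\Delta^2]}{16iL(L+1)},\\ A_2A_3&=\frac{[(L+S-2)^2-\Delta^2][(L-S)^2-\Delta^2]}{16iL(L-1)} .\end{aligned}\tag{4}$$
The unprotected states have $L,S\ge2$. They are labelled by polynomials $Q=\prod_{j=1}^S(u-u_j)$ satisfying
$$(u+\tfrac i2)^LQ^{[2]}+(u-\tfrac i2)^LQ^{[-2]}=TQ,\qquad Q(\tfrac i2)=Q(-\tfrac i2), \tag{5}$$
with $T$ a polynomial.

By a *formal solution* we mean the object computed in [5]. It consists of power series in $t$ for $p$ and $m$ that satisfy (1), with $\tilde m$ read as $m^{[2]}$. At each order $m$ is meromorphic, has power growth and has poles only in $i\mathbb Z$, and $m+m^{[2]}$ is regular at $u=0$. The formal solution *belongs to* $Q$ if the leading term of $m$ is polynomial and the leading term of $m_{12}^+$ is a nonzero multiple of $Q$.

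**Theorem.** *Let $L,S\ge2$ and let $Q$ satisfy (5). There is $g_0>0$ such that:*

1. *For $0<|g|<g_0$ the system (1), (2) has a solution. The vector $p$, and $m(u)$ for $\operatorname{dist}(u,i\mathbb Z)>1/8$, are holomorphic in $t$ on the whole disc $|t|<g_0^2$.*
2. *It satisfies (3), (4) with the given integer $S$. The function $\Delta$ is holomorphic on the same disc, is real for real $t$, and equals $L+S+2t\sum_j(u_j^2+\frac14)^{-1}+O(t^2)$.*
3. *At each such $g$ it is the only solution with $(p,m(i/2))$ in a fixed neighbourhood of the value at $t=0$.*
4. *Its Taylor series is the only formal solution belonging to $Q$.*

The rest of the paper is the proof.

## Reduced equations

Let $U=1+\mathbf P\mathbf P^T\chi$. This matrix is symplectic, and for any antisymmetric $m$
$$UmU^T=m-y^{-L}(m\chi p)\wedge p,\qquad UmU^T\chi p=m\chi p. \tag{6}$$
Thus (1) implies $m^{[2]}=UmU^T$.

At large $u$ we have $(u+i)^{-\lambda}Uu^\lambda=1+iM/u+O(u^{-2})$, where $M=-\lambda-iAA^T\chi$. Its characteristic polynomial is
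$$(\nu^2-\ell_+^2)(\nu^2-\ell_-^2)+i(L+1)A_1A_4(\nu^2-\ell_-^2)-i(L-1)A_2A_3(\nu^2-\ell_+^2). \tag{7}$$
Call the roots $\nu_1,\nu_2,\nu_3=-\nu_2,\nu_4=-\nu_1$. Setting $\nu=\ell_\pm$ in (7) shows that (4) holds if
$$\nu_1+\nu_2=\Delta,\qquad \nu_1-\nu_2=S-1 .$$

We work near a point with $t=0$ and $i(L-1)A_3=S(S+L-1)$. There $\nu_1^0=S+\ell_-$ and $\nu_2^0=\ell_+$, so the entries of $\nu^0=\operatorname{diag}(\nu_j^0)$ decrease by positive integers. Appendix A constructs symplectic solutions of $\Phi^{[2]}=U\Phi$ and $\Psi^{[2]}=U\Psi$ that depend holomorphically on $(t,p)$ near this point. The cuts of $\Phi$ are centred at $0,-i,-2i,\dots$ and those of $\Psi$ at $i,2i,\dots$. In the sectors $\operatorname{Im}u\ge-|\operatorname{Re}u|$ and $\operatorname{Im}u\le|\operatorname{Re}u|$ respectively,
$$\Phi,\ \Psi=u^\lambda\big(G_0+O(1/u)\big)u^{\nu^0}u^R . \tag{8}$$
The columns of $G_0$ are eigenvectors of $M$. The matrix $R$ is lower triangular, with $R_{jj}=\nu_j-\nu_j^0$ and $u^{\pm R}=O(|u|^{1/4})$. The periodic matrix $\Omega=\Phi^{-1}\Psi$ satisfies
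$$\Omega(+\infty)=1,\qquad\Omega(-\infty)=e^{-2\pi iR}. \tag{9}$$
We write $F=\Phi^{[2]}$, which is holomorphic for $|u|\le3/4$.

Near the cut we use the Banach algebra $\mathcal A$ of series
$$f=f_0+\sum_{k\ge1}(f_ky^k+f_{-k}z^k),\qquad\|f\|=\sum_k|f_k|4^{-|k|},$$
and call $f_k$ the modes of $f$. The product, defined by $yz=t$, is holomorphic in $t$, including at $t=0$. Since $\|u\|=1/2$, functions holomorphic for $|u|\le3/4$ belong to $\mathcal A$. For $f=-\tilde f$ define, with symmetric summation over $n$,
$$\mathcal Cf(u)=\sum_{n\in\mathbb Z}\sum_{k\ge1}f_k\,z(u+in)^k-\pi tf_1 .$$
This is the periodic Cauchy transform (compare [7]). It is bounded and $i$-periodic, and near the cut it is an element of $\mathcal A$ depending holomorphically on $(t,f)$. Using $z=t/u+O(u^{-3})$ we find
$$\widetilde{\mathcal Cf}-\mathcal Cf=f,\qquad\mathcal Cf(+\infty)=0,\qquad\mathcal Cf(-\infty)=-2\pi tf_1. \tag{10}$$
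By Liouville's theorem, any periodic function of power growth with the same cuts and the same jump differs from $\mathcal Cf$ by a constant.

The two auxiliary parameters enter through the symplectic matrix
$$H=1+\epsilon_1u^LX_1+\epsilon_2u^{L-1}X_2,\qquad X_1b=(0,0,b_2,0)^T,\quad X_2b=(0,0,-b_1,b_2)^T.$$
Our unknowns are $p$, $\epsilon$, and a constant antisymmetric matrix $w_0$ with $(w_0)_{14}=(w_0)_{23}$. From them we build
$$\hat p=Hp,\quad q=F^{-1}\hat p,\quad w=w_0+\mathcal C(\tilde q\wedge q),\quad\hat m=FwF^T,\quad E=y^L\tilde{\hat p}-\hat m\chi\hat p .$$
The *reduced equations* are
$$(E_1)_k=(E_2)_k=0\ \ (k\ge0),\qquad(E_3)_k=(E_4)_k=0\ \ (k>L),\qquad\operatorname{Pf}w_0=t^L. \tag{11}$$
They are holomorphic in $t$ and in the unknowns.

Every solution of (1), (2) near our base point solves (11) with $\epsilon=0$. Indeed, $\Phi^{-1}m\Phi^{-T}$ is periodic, has power growth, and equals $F^{-1}\tilde mF^{-T}$ near the cut. Its jump is $\tilde q\wedge q$, so it has the form $w_0+\mathcal C(\tilde q\wedge q)$. Then $E=0$ by (6). Evaluation at $u=i/2$ shows that $w_0$ depends continuously on $(t,p,m(i/2))$.

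The same holds order by order for a formal solution. In that case both
$$\Phi^{-1}m\Phi^{-T}+\tfrac12\tilde q\wedge q=\tfrac12F^{-1}(m+m^{[2]})F^{-T}$$
and the tilde-invariant function $\mathcal C(\tilde q\wedge q)+\frac12\tilde q\wedge q$ are regular at $0$. Their difference is periodic, hence constant.

## Zero coupling solution and Baxter equation

The roots $u_j$ are real and simple. This is known [12], and the argument is short. Suppose that $u_j$ has the largest imaginary part and that it is positive. Comparing factors shows that at $u_j$ the first term of (5) is strictly larger in modulus than the second, a contradiction. Negative imaginary parts are excluded in the same way. On the real line the ratio of the two terms is a phase with nowhere vanishing derivative, so their sum has only simple real zeros. In particular
$$\frac1\alpha:=Q'(-\tfrac i2)-Q'(\tfrac i2)=iQ(\tfrac i2)\sum_j\frac1{u_j^2+\frac14}\neq0. \tag{12}$$

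For a polynomial $l$ of degree at most one, put $\rho[l]=l^+Q^--l^-Q^+$. Then $\rho[1]=u/\alpha+O(u^2)$ has degree $S-1$, while $\rho[u]$ has degree $S$ and $\rho[u](0)=iQ(i/2)\ne0$. So $l$ can be chosen, uniquely, to give any values of $\rho(0)$ and $\rho'(0)$.

**Lemma.** *Let $r$ be a polynomial of degree at most $S+L$, divisible by $u^{L-1}$. Then $Q$ divides $r^+-r^-$ if and only if $r=u^L\rho[l]$ with $\deg l\le1$.*

*Proof.* If $r=u^L\rho[l]$, then modulo $Q$ the difference $r^+-r^-$ is $-l$ times the left side of the Baxter equation. Conversely, consider $r/(u^LQ^+Q^-)=O(u^{-S})$. By (5) and divisibility, its residues at $u_j\pm i/2$ are opposite. Since $S\ge2$, its residue at $0$ vanishes too, so it has no pole there. It therefore equals $(l/Q)^+-(l/Q)^-$ for a polynomial $l$ with $\deg l<S$. Its decay forces $\deg l\le1$. ∎

At $t=0$ the nonnegative modes are obtained by setting $z=0$ and $y=u$. Then $p=(0,1,D_3,D_4)^T$ and $w=w_0$. Also $\hat m=m^{[2]}$, where $m=\Phi w_0\Phi^T$. None of these depends on the $c_{a,k}$.

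Let $r=m^{[2]}\chi p=m\chi p$, and let $v=(0,m_{12},m_{13},m_{14})^T$. The first row of $U$ is $e_1^T$, so $v^{[2]}=Uv$, that is, $v-v^{[2]}=u^{-L}r_1p$. For $a=1,2$ we have $r_a=m_{12}D_{a+2}-m_{1,a+2}$, and the equation for $v$ is equivalent to
$$r_1=u^L(m_{12}-m_{12}^{[2]}),\qquad r_a^+-r_a^-=m_{12}^+(D_{a+2}^+-D_{a+2}^-). \tag{13}$$

Each $c_{a,k}$ is determined by the mode $L+k$ of $E_a$. The remaining equations in (11) are
$$r_1+\epsilon_1u^Lm_{12}^{[2]}=u^{L+1}+O(u^{L+2}),\qquad r_2+\epsilon_2u^{L-1}m_{12}^{[2]}=u^L+O(u^{L+2}), \tag{14}$$
together with $\operatorname{Pf}m=0$ and $(E_4)_{L+1}=0$. At $\epsilon=0$ the last one says that the coefficient of $u^{L+1}$ in $r_4$ is $D_4'(0)$. These are $2L+6$ equations. The unknowns $D_3,D_4,w_0,\epsilon$ number $(L-1)+L+5+2=2L+6$.

They have exactly one solution with $\epsilon=0$, $v$ polynomial and $m_{12}^+\propto Q$. By (14), $m_{12}^+=\alpha Q$ and $r_1=u^L\rho[\alpha]$. By the Lemma, $r_2=u^L\rho[l]$ with $\rho[l]=1+O(u^2)$. Equation (13) now determines $D_3$, $D_4$ and $v$. Its leading coefficients give
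$$i(L-1)A_3=S(S+L-1),\qquad A_4\ne0 ,$$
so $p$ is a base point of the required kind. Since $r_{1,2}$ and $D_{3,4}$ vanish at $0$,
$$v(i)=\beta e_2=\beta\,p(0),\qquad\beta=\alpha Q(\tfrac i2)\ne0. \tag{15}$$

It remains to choose $w_0$, or equivalently $m(i)$. The first row of $m(i)$ is given by (15), and $\operatorname{Pf}m=0$ forces $m_{34}(i)=0$. Only $m_{24}(i)$ is free. Changing it adds to $m$ a multiple of the solution $e_4\wedge v$, and adds to $r_4$ the same multiple of $r_1=u^{L+1}+\dots$. So $(E_4)_{L+1}=0$ fixes it. The resulting $c_{a,k}$ have finite norm because $r$ is holomorphic for $|u|\le3/4$.

## Deformation to finite coupling

We show that the derivative of (11) with respect to the unknowns is invertible at this solution. It is block triangular, and the block belonging to the $c_{a,k}$ is a shift of modes. It is therefore enough to show that the square finite block has no kernel.

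Take a variation in the kernel. By (14), $u^{-L}\delta r_1$ is regular at $0$. Hence $\delta v$ is regular at $0$, and by the difference equation it is entire. It is polynomially bounded in the upper sector by (8). By Liouville's theorem $v=\Psi c$ with $c$ constant. The vector $\delta v-\delta\Psi\,c$ solves the homogeneous equation, so it too is $\Psi$ times a constant. Thus $\delta v$ is also polynomially bounded in the lower sector, and is a polynomial.

Put $\delta m_{12}^+=\alpha\,\delta Q$. Then (13) gives
$$(u+\tfrac i2)^L\delta Q^{[2]}+(u-\tfrac i2)^L\delta Q^{[-2]}-T\delta Q=-(\delta D_3^+-\delta D_3^-)Q .$$
If $n=\deg\delta Q$, the coefficient of $u^{n+L-2}$ on the left is proportional to $S(S+L-1)-n(n+L-1)$. Hence $n\le S$. The shifts of the roots then obey the linearized Bethe equations
$$\frac{L\,\delta u_j}{u_j^2+\frac14}+\sum_k\frac{2(\delta u_j-\delta u_k)}{(u_j-u_k)^2+1}=0 .$$
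Their matrix is positive definite, as in the convexity argument of Yang and Yang [13]. So $\delta Q$ is a multiple of $Q$, and $\delta D_3=0$. The orders $u^L$ and $u^{L+1}$ of the first equation in (14) now give $\delta\epsilon_1=0$ and $\delta Q=0$.

By (13) and (14), the Lemma applies to $\delta r_2$. Hence $u^L$ divides $\delta r_2$, which forces $\delta\epsilon_2=0$. Then $\delta r_2=u^L\rho[l]=O(u^{L+2})$, so $\delta r_2=0$. It follows that $\delta D_4=0$ and $\delta v=0$. The last two equations give $\delta m_{34}(i)=\delta m_{24}(i)=0$, as in the previous section. The kernel is trivial.

The holomorphic implicit function theorem now gives a solution $(p,w_0,\epsilon)(t)$ of (11), holomorphic near $t=0$. It is locally unique, and it is also unique as a formal power series.

Next we show that *all* modes of $E$ vanish on this solution. In this argument we drop the hat on $\hat p$ and set
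$$n=\hat m\chi,\qquad\sigma=\tfrac12\operatorname{tr}n=w_{14}-w_{23},\qquad\tau=\operatorname{Pf}w-t^L .$$
We have $n^2-\sigma n=t^L+\tau$ and $\tilde n=n+(\tilde p\wedge p)\chi$. Substitution gives
$$\tilde\sigma-\sigma=\langle p,\tilde p\rangle=y^{-L}\langle p,E\rangle,\qquad\tilde\tau-\tau=\langle\tilde p,E\rangle-\sigma\langle p,\tilde p\rangle, \tag{16}$$
$$(\hat m+\tilde pp^T)\chi E+y^L\tilde E=-\sigma np-\tau p. \tag{17}$$

Let $|f|_\circ$ be the sum of the moduli of the Fourier coefficients of $f$ on $|y|=1/4$. Below, $C$ denotes constants independent of small $t\neq0$. From the definition, $|\mathcal Cf|_\circ\le C|t||f|_\circ$. Both $\sigma$ and $\tau$ are periodic, bounded and zero at $+\infty$, so each is the Cauchy transform of its jump. By (16),
$$|\sigma|_\circ+|\tau|_\circ\le C|t||E|_\circ .$$
Equation (17) then gives $|\tilde E|_\circ\le C|E|_\circ$. The negative modes of $E$ contribute at most $16|t||\tilde E|_\circ$ to $|E|_\circ$. By (11), up to an error of norm $C|t||E|_\circ$, we therefore have $E=(0,0,a,b)^T$ with $a,b$ polynomials in $y$ of degree at most $L$.

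Now take the modes $0,\dots,L$ of the first two rows of (17). The term $y^L\tilde E$ does not contribute, by (11). The pair $(-b,a)$ is multiplied by the upper left $2\times2$ block of $\hat m+\tilde pp^T$. As $t\to0$ this block tends to a power series in $y$ whose constant term is
$$\begin{pmatrix}0&\beta\\-\beta&1\end{pmatrix}.$$
Multiplication by this series is invertible modulo $y^{L+1}$. Hence $|a|_\circ+|b|_\circ\le C|t||E|_\circ$, and so $|E|_\circ\le C|t||E|_\circ$. For small $t$ we conclude that $E=\sigma=\tau=0$, that is,
$$y^L\tilde q=w\chi q,\qquad\tilde w-w=\tilde q\wedge q,\qquad(w\chi)^2=t^L. \tag{18}$$
By continuity (18) also holds at $t=0$.

## Two sum rules

We now prove that $\epsilon(t)\equiv0$ by comparing two factorizations on the circle $|u|=1/5$. All integrals $\oint$ are over this circle.

Call a function *interior* if it is holomorphic for $|u|\le1/5$. Call it *exterior* if it is $i$-periodic, and holomorphic and bounded outside the discs $|u-in|<1/5$. An exterior function approaches its limits exponentially and obeys
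$$\oint f\,du=i\,[f(+\infty)-f(-\infty)]. \tag{19}$$
By Liouville's theorem, a matrix $V$ has at most one factorization $\Omega=VK$ with $\Omega^{\pm1}$ exterior, $K^{\pm1}$ interior and $\Omega(+\infty)=1$.

For a vector $a$ write $V_a=1+aa^T\chi$. Put
$$\mathbf Q_0=F^{-1}\mathbf P,\qquad h=F^{-1}HF,\qquad\mathbf Q=h\mathbf Q_0=y^{-L/2}q .$$
For odd $L$ these vectors are defined up to a sign, which never matters below. The difference equation factorizes $V_{\mathbf Q_0}$:
$$\Omega=V_{\mathbf Q_0}K,\qquad K=F^{-1}\Psi .$$

For $t\ne0$, equations (18) factorize $V_{\mathbf Q}$. The matrix $N=g^{-L}w\chi$ is exterior and symplectic, with $N^2=1$ and $N\mathbf Q=\tilde{\mathbf Q}$. Moreover
$$K_N:=V_{\mathbf Q}^{-1}N=g^{-L}(w-q\tilde q^T)\chi$$
is tilde-invariant, and therefore interior. The normalized exterior factor is
$$\hat\Omega=N\,N(+\infty),\qquad\text{so that}\qquad w=\hat\Omega w_0. \tag{20}$$

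Although $N$ is singular at $t=0$, $\hat\Omega$ is not. To see this, split functions with absolutely summable Fourier series on the circle as $f=\Pi f+(1-\Pi)f$. Here $\Pi f$ is the sum of the $i\mathbb Z$-translates of the negative-power part of $f$, normalized to vanish at $+\infty$. Let $Z=\Omega^{-1}(h-1)\Omega$, which is $O(\epsilon)$. The equation $k=1-(1-\Pi)(Zk)$ is solved by a Neumann series, holomorphically in $t$. With $\eta=\Pi(Zk)$ it reads $(1+Z)k=1+\eta$. This relation continues $k$ and $\eta$ across the circle, so $k$ is interior and $\eta$ is exterior. Uniqueness of the factorization gives
$$\hat\Omega=\Omega(1+\eta)=h\Omega k,\qquad K_NN(+\infty)=hKk. \tag{21}$$

We also need $\Omega$ at $t=0$. There $\Lambda=\operatorname{im}w_0=\ker w_0\chi$ is a Lagrangian plane. By (18), $q=a+u^Lb$ with $a(u)\in\Lambda$, $b$ regular and $w_0\chi b=\tilde q$. Since $\tilde q(0)=q(0)=a(0)$, the pairing $\langle a,b\rangle$ vanishes at $0$. Let $B$ be the exterior function that vanishes at $+\infty$ and is singular only on $i\mathbb Z$, with the same principal part at $0$ as
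$$\frac{aa^T\chi}{u^L(1+\langle a,b\rangle)} .$$
All values of $B$ map into $\Lambda$ and annihilate $\Lambda$. Multiplying out shows that $(1-B)(1+u^{-L}qq^T\chi)$ is regular at $0$, and its determinant is one. Hence
$$\Omega|_{t=0}=1+B,\qquad B=u^{-L}q(0)q(0)^T\chi+O(u^{1-L}). \tag{22}$$

Equation (15) gives two more facts at $t=0$:
$$e_1^TF(0)w_0=\beta\,q(0)^T,\qquad q_1(0)\ne0. \tag{23}$$
The first is the first row of $m(i)=F(0)w_0F(0)^T$. For the second, note that $v=\beta\Phi q(0)$. The second component of $u^{-\lambda}v$ grows as $u^{\nu_1^0}$, whereas by (8) the last three columns of $u^{-\lambda}\Phi$ are $O(|u|^{\nu_2^0+1/4})$.

Suppose now that $\epsilon=t^s\epsilon^*+O(t^{s+1})$ with $s\ge1$ and $\epsilon^*\ne0$. Let $\xi$, $k^*$ and $\eta^*$ be the coefficients of $t^s$ in $h$, $k$ and $\eta$. Then
$$\xi=F^{-1}(\epsilon_1^*u^LX_1+\epsilon_2^*u^{L-1}X_2)F,\qquad\eta^*=k^*+(1-B)\xi(1+B). \tag{24}$$

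*The first sum rule* comes from the antisymmetry of $w$. Take the $(1,1)$ entry of $w=\hat\Omega w_0$ at $-\infty$. Since $R$ is lower triangular, (9) and (21) give $e_1^T\eta(-\infty)w_0e_1=0$. Using (19), (22)–(24), $Bw_0=0$ and $\langle e_2,X_2b\rangle=-b_1$, we obtain
$$0=-\operatorname{Res}_{u=0}\,e_1^TB\,\xi\,w_0e_1=\epsilon_2^*\,\beta\,q_1(0)^2 .$$
Hence $\epsilon_2^*=0$.

*The second sum rule* generalizes the fact that the product of all Bethe equations quantizes the total momentum. With $d$ the differential in $(u,t)$, define the two-forms
$$(f|g)=\operatorname{tr}(f^{-1}df\wedge dg\,g^{-1}),\qquad\vartheta(a,K)=(V_a|K)-2\chi^{ij}da_i\wedge da_j ,$$
where $f,g,K$ are invertible matrices and $\wedge$ is now the product of forms. The first is the Polyakov–Wiegmann cocycle [14]. In Appendix B we show that, for symplectic $f$,
$$\begin{aligned}\vartheta(fa,fK)&=\vartheta(a,K)+(f|V_aK)-(f|K),\\ \vartheta(a,Kg)&=\vartheta(a,K)+(V_aK|g)-(K|g),\end{aligned}\tag{25}$$
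and that
$$\oint\vartheta(\mathbf Q_0,K)=0,\qquad\oint\vartheta\big(\mathbf Q,K_NN(+\infty)\big)=0. \tag{26}$$

Subtract the two equations in (26), using (21) and (25). Terms built only from interior functions integrate to zero, which leaves
$$\oint\big[(h|\Omega k)+(\Omega|k)\big]=0 .$$
This identity is holomorphic at $t=0$. With a prime for $\partial_u$, its coefficient of $t^{s-1}$ is
$$s\oint\operatorname{tr}(B'k^*-\xi B')\,du=0 .$$
We eliminate $k^*$ by (24). The term $\operatorname{tr}B'\eta^*$ integrates to zero by (19), so $\oint\operatorname{tr}\xi B'\,du=0$. Since $\epsilon_2^*=0$ and $\langle e_2,X_1e_2\rangle=1$, equation (22) gives
$$0=\operatorname{Res}_{u=0}\operatorname{tr}\xi B'=-L\,\epsilon_1^* .$$
This contradicts $\epsilon^*\ne0$. Therefore $\epsilon(t)\equiv0$.

## Anomalous dimension from monodromy

Now $H=1$ and $\hat\Omega=\Omega$. Define $m=\Phi w\Phi^T$. It has the required cuts and power growth, and $m^{[2]}=\hat m$ near the real cut. From $E=0$,
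$$m=U^{-1}\hat mU^{-T}=\hat m+\tilde p\wedge p=\tilde{\hat m}.$$
Together with (6) and $\sigma=\tau=0$, this gives all of (1) and proves statement 1.

At $t=0$ the matrix $m$ is entire. It is polynomially bounded in both sectors, since $\Phi=\Psi\Omega^{-1}$, so it is a polynomial. The Taylor series of $(p,m)$ is thus a formal solution belonging to $Q$. We have seen that actual and formal solutions satisfy (11), and that $Q$ determines the leading order. Statements 3 and 4 therefore follow from uniqueness for (11).

To find the charges we first note that $(w_0)_{12}\neq0$. At $t=0$ the first row of $\Phi$ is constant, and its last two entries vanish by (8). So (23) gives $F_{12}(w_0)_{21}=\beta q_1(0)\ne0$.

By (9) and (20), $w(-\infty)=e^{-2\pi iR}w_0$. The upper left $2\times2$ blocks of $w(-\infty)$ and $w_0$ are antisymmetric, the latter is invertible, and $R$ is lower triangular. Hence the upper left block of $e^{-2\pi iR}$ is scalar. Since $R_{11}$ and $R_{22}$ are small, they are equal, and we call their value $\gamma/2$. Thus
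$$\nu_1-\nu_2=S-1,\qquad\Delta:=\nu_1+\nu_2=L+S+\gamma ,$$
which proves (4). This is the link between power-like behaviour and integer spin known from [7]. The function $\Delta$ is holomorphic in $t$ because the roots of (7) are simple.

By (8), as $u\to+\infty$,
$$m_{ab}=u^{\Delta+\lambda_a+\lambda_b}\big[(w_0)_{12}(G_0e_1\wedge G_0e_2)_{ab}+o(1)\big].$$
For small $t\ne0$ all $A_a$ are nonzero, so (7) shows that no $\nu_j+\lambda_a$ vanishes. The eigenvectors of $M$ then have components proportional to $A_a/(\nu_j+\lambda_a)$. The leading coefficient is a nonzero multiple of $A_aA_b(\nu_1-\nu_2)(\lambda_a-\lambda_b)$. This proves (3).

Equation (10) gives the exact formula
$$e^{-i\pi\gamma}=1-2\pi t\,\frac{[(\tilde q\wedge q)_{12}]_1}{(w_0)_{12}},$$
where $[\ ]_1$ is the first mode. At $t=0$ both $q$ and $\tilde q$ lie in $\Lambda$ up to $O(u^2)$, so $\tilde q\wedge q$ is proportional to $w_0$ to this accuracy. Since $(\tilde p\wedge p)_{12}=u+O(u^2)$, the factor is $u/\beta$. By (12),
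$$\gamma=\frac{2t}{i\beta}+O(t^2)=2t\sum_j\frac1{u_j^2+\frac14}+O(t^2).$$
This is the known one-loop energy, which checks the signs in (9) and (10).

Finally, let $J=\operatorname{diag}(1,1,-1,-1)$. For real $t$ the map
$$p(u)\mapsto J\,\overline{p(\bar u)},\qquad m(u)\mapsto-J\,\overline{m(\bar u+i)}\,J$$
preserves (1), (2) and $Q$. By statement 4 it fixes our solution. Hence $A_3$ and $A_4$ are imaginary and the polynomial (7) is real. Its roots are close to distinct real numbers, so they are real. This completes statement 2 and the proof of the Theorem.

For example, $L=S=2$ and $Q=u^2-\frac1{12}$ give the Konishi state, with $\Delta=4+12g^2+\dots$. The four-loop wrapping term reproduced in [1] and the higher orders found in [5,6] thus belong to a convergent series. The Y-functions follow from $\mathbf P$ and $\mu$ by the algebraic formulas of [4], for instance $Y_{1,1}Y_{2,2}=\mu_{12}^{[2]}/\mu_{12}$. The exact Bethe roots are identified there with zeros of $\mu_{12}^+$. Since the $u_j$ are simple, the $S$ zeros issuing from them are also holomorphic in $g^2$ near $0$.

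## Appendix A: Fundamental solutions

We adapt Birkhoff's construction, using a normal form of Levelt's type [15] to keep holomorphic dependence on the parameters when exponents differ by integers.

The matrix $\hat U=(u+i)^{-\lambda}Uu^\lambda$ is holomorphic in $(1/u,t,p)$. Near the base point $M$ has simple spectrum, so it is diagonalized by a holomorphic matrix $G_0$. We seek an approximate solution
$$\Phi_n=u^\lambda G_0\,G(u)\,u^{\nu^0}u^R,\qquad G=1+\sum_{k=1}^nG_ku^{-k}.$$
Write $R(u)=u^{\nu^0}Ru^{-\nu^0}=\sum_{k\ge0}R_ku^{-k}$. Here $R_0=\nu-\nu^0$, and $R_k$ is supported on the entries $(j,l)$ with $\nu_l^0-\nu_j^0=k$. The difference equation becomes
$$G(u+i)\,(1+i/u)^{\nu^0}(1+i/u)^{R(u)}=G_0^{-1}\hat UG_0\,G(u).$$
At order $u^{-k-1}$ it prescribes
$$(\nu_l-\nu_j-k)(G_k)_{jl}+(R_k)_{jl}$$
in terms of lower orders. If $\nu_l^0-\nu_j^0\ne k$ we solve for $(G_k)_{jl}$. Otherwise we set it to zero and solve for $(R_k)_{jl}$. No small denominators occur, so all coefficients are holomorphic in $(t,p)$. In a small enough neighbourhood, $u^{\pm R}=O(|u|^{1/4})$.

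For large $n$, the matrix $W=\Phi_n(u+i)^{-1}U\Phi_n(u)$ differs from $1$ by as high a power of $1/u$ as we wish. The products
$$\Phi=\Phi_n\,W(u)^{-1}W(u+i)^{-1}\cdots,\qquad\Psi=\Phi_n\,W(u-i)W(u-2i)\cdots$$
converge uniformly for large $|u|$ in the upper and lower sector respectively. They solve the equation and have the form (8). The equation itself continues them to the cut planes. The two branches of $\log u$ agree on the right and differ by $2\pi i$ on the left. Since $e^{2\pi i\lambda}=e^{2\pi i\nu^0}=(-1)^{L+1}$, we obtain (9).

By Liouville's theorem $\Phi^T\chi\Phi$ and $\Psi^T\chi\Psi$ are constant, and by (9) they are equal. Their $(2,4)$ and $(3,4)$ entries vanish by (8), so their $(1,4)$ and $(2,3)$ entries do not. Rescaling the first two columns, and adding multiples of the second and third columns to the first, turns this constant matrix into $\chi$. This amounts to right multiplication by a holomorphic lower triangular matrix. It preserves (8) and (9), after conjugating $R$ and rescaling the columns of $G_0$.

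We record some estimates, with a dot for $\partial_t$. Conjugation by $u^{\nu^0}$ is bounded on lower triangular matrices. So (8) and Cauchy's inequalities give, after conjugation $X\mapsto u^{-\lambda}Xu^\lambda$,
$$\begin{gathered}\Phi'\Phi^{-1}=O(u^{-1}),\qquad\dot\Phi\Phi^{-1},\ \Phi C\Phi^{-1}=O(|u|^{1/2}),\\U^{-1}U'=O(u^{-2}),\qquad U^{-1}\dot U=O(u^{-1}).\end{gathered}\tag{27}$$
Here $C$ is any constant lower triangular matrix and $\operatorname{Im}u\ge-\frac12$. The same holds for $\Psi$ when $\operatorname{Im}u\le\frac12$.

## Appendix B: Contour integrals

The definition of $(f|g)$ gives, with $\theta=f^{-1}df$,
$$(f|g)+(fg|k)=(f|gk)+(g|k), \tag{28}$$
$$(f|g)-(fgf^{-1}|f)=\operatorname{tr}\theta\wedge(dg\,g^{-1}+g^{-1}dg)-\operatorname{tr}(g^{-1}\theta g\wedge\theta). \tag{29}$$
The right side of (29) vanishes if $g^2=1$. For $g=V_a$ and symplectic $f$ it equals
$$-4\chi^{ij}da_i\wedge(\theta a)_j-2\chi^{ij}(\theta a)_i\wedge(\theta a)_j=\kappa(fa)-\kappa(a),$$
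where $\kappa(a)=-2\chi^{ij}da_i\wedge da_j$. Combining this with (28) for the triples $(V_{fa},f,K)$ and $(f,V_a,K)$ gives the first line of (25). The second line is (28) itself.

*First integral in (26).* By (25), $\vartheta(\mathbf Q_0,K)$ differs by the interior term $(F|K)$ from
$$\varphi=\vartheta(\mathbf P,\Psi)-(F|\Omega)=\vartheta(\mathbf P,\Phi)-(\Phi|\Omega).$$
Deform the circle to a long rectangle with horizontal sides $\operatorname{Im}u=\pm\frac12$. Use the first expression on the lower side and the second on the upper side. The terms containing $\Omega$ cancel, because $F=\Phi^{[2]}$ and $\Omega$ is periodic.

By (27) and $\langle\mathbf P',\dot{\mathbf P}\rangle=O(u^{-2})$, the forms $\vartheta(\mathbf P,\Phi)$ and $\vartheta(\mathbf P,\Psi)$ are $O(|u|^{-3/2})$. They are holomorphic above the upper line and below the lower line respectively. Their integrals along these lines therefore vanish.

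On the vertical sides it remains to bound $(\Phi|\Omega)$. There $\Omega'$ is exponentially small, and by (9) $\dot\Omega\Omega^{-1}$ approaches a lower triangular constant $C$ exponentially. Up to negligible terms, the coefficient of $(\Phi|\Omega)$ is $\operatorname{tr}(\Phi'\Phi^{-1}\,\Phi C\Phi^{-1})=O(|u|^{-1/2})$. Hence $\oint\varphi=0$.

*Second integral in (26).* Let $t\ne0$ and $V=V_{\mathbf Q}$. The matrix $K_N$ is symplectic and tilde-invariant, and $K_N\mathbf Q=\tilde{\mathbf Q}$. By (25), the exchange $y\leftrightarrow z$ therefore sends
$$\vartheta(\mathbf Q,K_N)=(V|K_N)+\kappa(\mathbf Q)\qquad\text{to}\qquad\vartheta(K_N\mathbf Q,K_N)=(K_N|V)+\kappa(\mathbf Q).$$
Since $(VK_N)^2=N^2=1$, equation (29) gives $(K_N|VK_N)=(K_NV|K_N)$. Then (28) for the triple $(K_N,V,K_N)$ gives $(K_N|V)=(V|K_N)$. So $\vartheta(\mathbf Q,K_N)$ is invariant under the exchange.

Write this form as $\psi(y,t)\,\frac{dy}y\wedge dt$. Invariance means $\psi(t/y,t)=-\psi(y,t)$. The constant Laurent coefficient of $\psi$ thus vanishes, and so does $\oint\vartheta(\mathbf Q,K_N)$.

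Finally, by (25), multiplying $K_N$ by $N_+=N(+\infty)$ adds $(N|N_+)-(K_N|N_+)$. The second term is interior. The first is exterior and vanishes at $\pm\infty$, so it integrates to zero by (19). This proves (26).
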